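\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Rad}{\mathrm{Rad}}
\newcommand{\eop}{\hfill\rule{2mm}{2mm}}

\begin{document}

\begin{center}
\textbf{\Large The space of extremal configurations\\[0.15cm]
for the V\'azsonyi problem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A set $V$ of $n\ge4$ points of diameter $1$ in $\bR^3$ is \emph{extremal} if
it has $2n-2$ diameters, the largest possible number. Kupitz, Martini and
Perles characterized these sets by their ball polytopes $\cB(V)$, and
Dam\'asdi recently found all their combinatorial types. We determine the
space of all extremal sets of each type.
\begin{enumerate}
\item[a)] The labelled extremal sets of a given oriented type, taken up to
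rigid motions, form a manifold diffeomorphic to $\bR^{n-4}$. In particular,
two extremal sets can be deformed into each other through extremal sets, up
to a reflection, iff their ball polytopes have isomorphic face complexes.
\item[b)] Every type has a realization in which all automorphisms of the face
complex are induced by isometries.
\item[c)] For any connected non-bipartite graph with all valences $\ge2$,
extremal or not, each component of its space of realizations as a diameter
graph in $\bR^3$ is contractible, and the components are described
combinatorially.
\end{enumerate}
\end{abstract}

\textbf{\small MSC Numbers (2020):} 52C10, 52B10, 52C25, 52C30, 05C10, 05C62

\section{Introduction}

Let $V\subset\bR^3$ consist of $n\ge4$ points and have diameter $1$. Its
\emph{diameter graph} $D(V)$ joins the pairs of points at distance $1$.
V\'azsonyi conjectured that this graph has at most $2n-2$ edges, and
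Gr\"unbaum \cite{Gr}, Heppes \cite{He} and Straszewicz \cite{Str} proved it.
The set $V$ is \emph{extremal} if the bound is attained.

The main tool for studying such sets is the \emph{ball polytope} $\cB(V)$,
the intersection of the unit balls centered at the points of $V$. The main
theorem of Kupitz, Martini and Perles \cite[Theorem 7.1]{KMP} says that $V$
is extremal iff none of these balls is redundant and $V$ is the vertex set of
$\cB(V)$. They deduced that the face complex of $\cB(V)$ is then strongly
self-dual, and conjectured that every strongly self-dual $3$-polytope occurs
as such a complex. Montejano, Pauli, Raggi and Rold\'an-Pensado \cite{MPRR}
gave numerical evidence up to $14$ vertices. Dam\'asdi \cite{D1,D2} has now
proved the conjecture in a stronger form: the face complexes of extremal sets
are exactly the $2$-connected strongly self-dual maps, and their diameter
graphs are exactly the simple non-bipartite quadrangulations of the
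projective plane. He constructs a set of each type by repeatedly splitting a
point into two nearby points.

So it is known when a set is extremal and which types exist. We ask what the
totality of the extremal sets of one type looks like.

\textbf{Example 1.1:} The regular tetrahedron is rigid. A fifth point may be
placed anywhere inside an edge of its ball polytope, so the resulting type
has an open interval of realizations.

\textbf{Example 1.2:} Extend the sides of a regular $k$-gon, $k$ odd, to
lines of the projective plane, and join two of the $\binom k2+1$ regions when
they share a side. By Dam\'asdi's theorem this is the diameter graph of an
extremal set. It is $K_4$ for $k=3$ and the Gr\"otzsch graph for $k=5$. In
the latter case we have $11$ points subject to $20$ quadratic equations and
$35$ strict distance inequalities. We shall see that the solutions of one
orientation, up to rigid motions, form an open $7$-cell.

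For convex $3$-polytopes the corresponding question was answered by Steinitz:
realization spaces are open cells \cite{SR,RG}. Moreover, by a theorem of
Mani \cite{Ma}, every type has a realization with all its symmetries. Already
for $4$-polytopes realization spaces can be arbitrarily complicated
\cite{RG}. We prove that extremal sets behave as well as $3$-polytopes do.
\begin{enumerate}
\item[a)] \emph{The realization space of every type of extremal $n$-point set
is diffeomorphic to $\bR^{n-4}$} (Theorem 6.1 and Corollary 6.1).
\item[b)] \emph{Every type has a realization with full symmetry}
(Theorem 7.1).
\item[c)] \emph{Realization spaces remain contractible for non-extremal sets
whose diameter graph is connected, non-bipartite and has all valences $\ge2$}
(Theorem 8.1).
\end{enumerate}
Dam\'asdi's realization theorem is the assertion that the spaces in a) are
non-empty. We obtain it again, without using it. We know of no earlier proof
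even of their connectedness.

The proof of a) has three steps.
\begin{enumerate}
\item A $Y\Delta$-move, carried out simultaneously at a $3$-valent vertex of
$\cB(V)$ and at its dual facet, does not change the realization space.
Deleting a $2$-valent vertex splits off a factor $\bR$ (\S~4).
\item These operations reduce the number of points, unless the type is dual
to a simple arrangement of pseudolines, as in Example 1.2 (\S~5).
\item For a pseudoline arrangement we delete two points. The realization
space of what remains is cut by a wall in two different ways. The first cut
has our unknown space as one of its sides. The second cut involves only
reducible types, and shows that the whole is a Euclidean space. The
Cantrell--Stallings unknotting theorem then identifies the unknown side
(\S~6).
\end{enumerate}
The first two steps are modelled on Steinitz's proof.\footnote{Such
reductions were applied to ball polytopes, without self-duality, by
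Almohammad, L\'angi and Nasz\'odi \cite{ALN}.} The third has no counterpart
there, because on the sphere the reductions never get stuck.

\textbf{Notation:} $S(a)$ is the unit sphere centered at $a$, and
$F_a=S(a)\cap\cB(W)$ is the facet of $\cB(W)$ belonging to $a\in W$. The
boundary of $\cB(W)$ is oriented as seen from outside. A \emph{rigid motion}
is an orientation-preserving isometry. Point sets are labelled, and a point
is denoted by its label. The sign $\cong$ means ``is diffeomorphic to''.

\section{Schemes and their covers}

We first fix the meaning of ``type''. For extremal sets the following
encoding is the one used in \cite{D2}.

\textbf{Definition 2.1 (scheme, cover):} A \emph{scheme} $H$ is a finite
simple graph with all valences $\ge2$, together with a cyclic order $\rho_v$
of the neighbors of each vertex $v$. Its \emph{cover} $Q(H)$ has a
\emph{positive} vertex $v^+$ and a \emph{negative} vertex $v^-$ for each $v$,
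and edges $v^+w^-$ and $v^-w^+$ for each edge $vw$. The edges at $v^-$ are
ordered by $\rho_v$, and those at $v^+$ by the reverse of $\rho_v$. The
scheme is \emph{spherical} if $Q(H)$ is connected and these orders are the
counterclockwise orders of an embedding in the oriented sphere. It is
\emph{quadrangular} if, in addition, all faces have length $4$.

The cover is connected iff $H$ is connected and non-bipartite. Let $H$ be
spherical, with $n$ vertices and $m$ edges. A \emph{corner} of a face is an
occurrence of a vertex in its boundary walk. These walks never backtrack, so
their lengths are even and at least $4$. Euler's formula gives
\[
m\le 2n-2,\quad\mbox{with equality iff $H$ is quadrangular.}
\]
In particular, a quadrangular scheme has $n\ge4$ vertices.

The involution $\alpha:v^\pm\mapsto v^\mp$ is an orientation-reversing
automorphism of the embedded graph $Q(H)$. It preserves no vertex and no
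edge. It preserves no face either, since it would reflect the boundary walk
and so preserve a corner or a side. Thus $\alpha$ extends to a fixed-point
free involution of the sphere, and the quotient is an embedding of $H$ in the
projective plane. For quadrangular schemes we get precisely the simple
non-bipartite quadrangulations of the projective plane, each with its two
choices of orientation \cite[\S~3]{D2}. We write $\bar f=\alpha(f)$.

\textbf{Definition 2.2 (insertion):} Let $f$ be a face of $Q(H)$, and choose
at least two negative corners of $f$ belonging to distinct vertices. Place a
new vertex $u^+$ in $f$, join it to these corners, and make the
$\alpha$-symmetric construction with $u^-$ in $\bar f$. The result is the
cover of a spherical scheme, obtained by \emph{inserting $u$ at these
corners}.

The new cyclic orders record the corners used. So different choices of
corners give different schemes.

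\section{Ball polytopes and realization spaces}

By a \emph{configuration} we mean a finite set $W\subset\bR^3$ of diameter
$1$ in which every point is incident with at least two diameters. Extremal
sets are configurations \cite[Proposition 7.1]{KMP}. We use the following
facts about a configuration $W$, all from \cite{KMP}.
\begin{enumerate}
\item[(A)] The boundary of $\cB(W)$ is a cell complex. Each facet $F_a$,
$a\in W$, is a strictly spherically convex closed disc, contained in an open
hemisphere of $S(a)$ and bounded by a circuit of edges. Each edge is a
circular arc with two distinct endpoints, and its interior points lie in
exactly two facets. The vertices are the points of $W$ and those other points
of $\cB(W)$ that lie in at least three facets (Theorems 5.2, 5.3, Corollary
5.2 and \S~6 there). We call the vertices not in $W$ \emph{extra}.
\item[(B)] If $x$ is a vertex, the vectors $a-x$ with $x\in F_a$ span
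distinct extreme rays of a pointed cone. In particular, any three of them are
linearly independent. The facets $F_a$ surround $x$ in the circular order of
these rays (Lemmata 6.1 and 6.4).
\item[(C)] If $W$ is extremal, there are no extra vertices (Theorem 7.1).
\end{enumerate}

\textbf{Definition 3.1 (scheme of a configuration):} The \emph{scheme of $W$}
is the graph $D(W)$, where three neighbors $a,b,c$ of $v$ occur in this order
in $\rho_v$ iff $\det(a-v,b-v,c-v)>0$.

By (B) this is a cyclic order. Since the determinants do not vanish, the
scheme is locally constant among configurations with a given diameter graph.

Choose an interior point $a^-$ in each facet $F_a$, and join it inside $F_a$
by disjoint arcs to all vertices of $F_a$. Write $x^+$ for the vertex
$x\in W$. We obtain the \emph{radial map} $\Rad(W)$, a simple connected
bipartite graph on the sphere. Its faces are quadrilaterals, one for each
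edge of $\cB(W)$. By the convexity in (A), three boundary points $u,v,w$ of
$F_a$ are in counterclockwise order iff
\begin{equation}\label{facet}
\det(u-a,v-a,w-a)>0.
\end{equation}
The outer normal of $F_a$ at $x$ is $x-a$. So three facets $F_a,F_b,F_c$ are
in counterclockwise order around a common vertex $x$ iff
\begin{equation}\label{vertex}
\det(x-a,x-b,x-c)>0,\quad\mbox{i.e.,}\quad\det(a-x,b-x,c-x)<0.
\end{equation}

\textbf{Lemma 3.1:} \emph{Let $W$ be a configuration with scheme $H$.}
\begin{enumerate}
\item[a)] \emph{Deleting the extra vertices from $\Rad(W)$ leaves $Q(H)$,
with the cyclic orders of Definition 2.1. Hence $H$ is spherical iff it is
connected and non-bipartite.\footnote{The planarity of the cover is the basis
of Swanepoel's proof \cite{Sw} of V\'azsonyi's conjecture.} The set $W$ is
extremal iff $H$ is quadrangular, and then $\Rad(W)=Q(H)$.}
\item[b)] \emph{Let $H$ be spherical and $u\notin W$. Then $W\cup\{u\}$ is a
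configuration iff $u$ is an extra vertex or an interior point of an edge of
$\cB(W)$. In the second case, join $u$ to the two negative corners of the
face of $\Rad(W)$ containing it. In both cases the scheme of $W\cup\{u\}$
arises from $H$ by inserting $u$ at the corners to which it is joined.}
\end{enumerate}

\textbf{Proof:} a) For $x,a\in W$ we have $x\in F_a$ iff $xa$ is a diameter.
The cyclic orders are given by (\ref{facet}) and (\ref{vertex}). If $W$ is
extremal, then $\Rad(W)=Q(H)$ by (C), so $H$ is quadrangular. Conversely, a
quadrangular scheme has $2n-2$ edges.

b) The set $W\cup\{u\}$ is a configuration iff $u$ lies in at least two
facets of $\cB(W)$. The position of $u$ in the cyclic order at a neighbor $a$
is given by (\ref{facet}), and the cyclic order at $u$ by (\ref{vertex}).
\eop

For extremal sets the next lemma is due to Dam\'asdi \cite{D2}. We need it
for all configurations, and prove it by Cauchy's method of counting signs.

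\textbf{Lemma 3.2 (independence):} \emph{At any configuration $W$ the
differentials of the functions $\|v-w\|^2$, where $vw$ ranges over the edges
of $D(W)$, are linearly independent.}

\textbf{Proof:} A dependence is a non-zero system of numbers
$\omega_{vw}=\omega_{wv}$ on the edges with $\sum_w\omega_{vw}(w-v)=0$ for
all $v$. Lift the edges with $\omega_{vw}\ne0$, and their signs, to the cover
of the scheme of $W$. By Lemma 3.1 a) we get a simple plane graph with signed
edges. By Cauchy's combinatorial lemma \cite{AZ}, it has a non-isolated
vertex $v^\pm$ around which the sign changes at most twice. By (B), some
linear functional is then positive on the vectors $w-v$ with $\omega_{vw}>0$
and negative on those with $\omega_{vw}<0$. This contradicts the equation at
$v$. \eop

\textbf{Definition 3.2 (realization space):} For a spherical scheme $H$, let
$\cR(H)$ be the space of configurations with scheme $H$, modulo rigid
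motions.

The configurations with scheme $H$ form an open subset of the solution set of
the $m$ edge equations, and rigid motions act on them freely and properly. By
Lemma 3.2, $\cR(H)$ is therefore a smooth manifold of dimension $3n-6-m$, a
priori possibly empty. For quadrangular $H$ the dimension is $n-4$. All
constructions below commute with rigid motions, so we do not distinguish a
configuration from its class.

\section{Chambers, flips and dangling vertices}

Let $H$ be a spherical scheme and $f$ a face of $Q(H)$ of length $2r\ge6$.
Fix a positive corner $x^+$ of $f$. Number the negative corners
$a_1^-,\dots,a_r^-$ along the boundary, so that $x^+$ lies between $a_1^-$
and $a_2^-$. Call a non-empty set $S\subseteq\{3,\dots,r\}$ \emph{admissible}
if the vertices $a_j$, $j\in\{1,2\}\cup S$, are distinct. Let $H_S$ be the
scheme obtained by inserting a vertex $u$ at these corners.

\textbf{Proposition 4.1 (chambers):} \emph{The manifold $M=\cR(H)$ is the
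disjoint union of submanifolds $M_S$, $S$ admissible, with the following
properties.}
\begin{enumerate}
\item[a)] \emph{Forgetting $u$ is a diffeomorphism $\cR(H_S)\to M_S$.}
\item[b)] \emph{Near each point of $M_S$ there are smooth functions $t_j$,
$j\in S$, such that a nearby point lies in $M_T$, where $T$ is the set of
those $j\in S$ for which $t_j$ is smallest. For fixed $i\in S$ the
differences $t_j-t_i$, $j\in S\setminus\{i\}$, have linearly independent
differentials.}
\end{enumerate}

\textbf{Proof:} Let $W\in M$. No edge of $\Rad(W)$ at $x^+$ was deleted in
passing to $Q(H)$. So our corner is a corner of one face
$(x^+,a_1^-,u(W),a_2^-)$ of $\Rad(W)$. The vertex $u(W)$ is extra, since
otherwise this quadrilateral would be $f$. It has at least three neighbors,
so it is joined to the corners $a_j^-$, $j\in\{1,2\}\cup S$, for some
admissible $S$. Let $M_S$ consist of the configurations $W$ giving the set
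$S$. By Lemma 3.1 b), $W\cup\{u(W)\}$ has scheme $H_S$.

Conversely, suppose that $W\cup\{u\}$ has scheme $H_S$. Then $W\in M$, and by
Lemma 3.1 b) the point $u$ is an extra vertex of $\cB(W)$ joined to the
prescribed corners. The subgraph of $\Rad(W)$ formed by $Q(H)$ and $u$ has a
face $(x^+,a_1^-,u,a_2^-)$. This face has only two negative corners, so it
contains no further extra vertex. Thus it is a face of $\Rad(W)$, whence
$u=u(W)$ and $W\in M_S$. Forgetting $u$ is therefore a bijection
$\cR(H_S)\to M_S$.

Fix $W_0\in M_S$. For $W$ near $W_0$ let $c(W,t)\in S(a_1)\cap S(a_2)$ be the
image of $x$ under rotation by the angle $t$ about the line $a_1a_2$. Choose
the sense of rotation so that the edge of $\cB(W_0)$ from $x$ to
$u_0=u(W_0)$ inside $f$ is $c(W_0,[0,t_0])$. For $j\in S$ put
\[
\kappa_j=\frac{\partial}{\partial t}\,\|c(W,t)-a_j\|^2
\quad\mbox{at }(W_0,t_0).
\]
By (B) the vectors $a_1-u_0,\,a_2-u_0,\,a_j-u_0$ are independent, so
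$\kappa_j\neq0$. Since the edge lies in $\cB(W_0)$, we have $\kappa_j>0$. The
equation $\|c(W,t)-a_j\|=1$ thus has a smooth solution $t=t_j(W)$ with
$t_j(W_0)=t_0$.

Put $u=c(W,\min_j t_j(W))$, and let $T\subseteq S$ be the set of indices
attaining the minimum. For $W$ near $W_0$, the point $u$ is at distance $1$
from $a_j$ for $j\in\{1,2\}\cup T$. Its distances from all other points of
$W$ lie strictly between $0$ and $1$. The determinants in Definition 3.1 keep
their signs, so $W\cup\{u\}$ has scheme $H_T$. Hence $W\in M_T$.

Apply Lemma 3.2 to $W_0\cup\{u_0\}$. There is an infinitesimal motion which
preserves the lengths of $ua_1$, $ua_2$ and of all edges of $H$, and changes
the quantities $\|u-a_j\|^2$, $j\in S$, at arbitrarily prescribed rates. Such
a motion is given by a tangent vector $\dot W$ of $M$ and a number $\dot t$,
and the rates equal $\kappa_j\bigl(\dot t-dt_j(\dot W)\bigr)$. So the numbers
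$d(t_j-t_i)(\dot W)$ can be prescribed arbitrarily. This proves b).

It follows that $M_S$, given locally by the equality of all $t_j$, is a
submanifold. On it $u(W)=c(W,t_i(W))$ is smooth. This proves a). \eop

For $r=3$ there is only one chamber.

\textbf{Corollary 4.1:} \emph{If a face of $Q(H)$ is bounded by a $6$-cycle,
then inserting a vertex at its three negative corners does not change the
diffeomorphism type of the realization space.}

Now let $D$ be a quadrangular scheme with all valences $\ge3$, and let $x$ be
$3$-valent. The three faces at $x^+$ form a hexagon
$a^-y_1^+b^-y_2^+c^-y_3^+$, where $a,b,c$ are the neighbors of $x$. The
vertices $y_i$ are distinct: if $y_1=y_2$, say, then $b$ would be $2$-valent.
No face contains both $x^+$ and $x^-$, as these are not adjacent. Hence
$D-x$ is a spherical scheme whose cover has two faces $f,\bar f$ bounded by
$6$-cycles, all other faces being quadrilaterals.

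\textbf{Definition 4.1 (flip):} We recover $D$ from $D-x$ by insertion at the
negative corners $a^-,b^-,c^-$ of $f$. Insertion at the negative corners
$y_1^-,y_2^-,y_3^-$ of $\bar f$ gives another quadrangular scheme, the
\emph{flip} of $D$ at $x$.

\textbf{Lemma 4.1:} \emph{Let $D$ be a quadrangular scheme.}
\begin{enumerate}
\item[a)] \emph{If $D^*$ is a flip of $D$, then $\cR(D^*)\cong\cR(D)$.}
\item[b)] \emph{If $z$ is $2$-valent in $D$, then $D-z$ is quadrangular and
$\cR(D)\cong\cR(D-z)\times\bR$.}
\end{enumerate}

\textbf{Proof:} a) By Corollary 4.1, both spaces are diffeomorphic to
$\cR(D-x)$.

b) Let $(z^+,a^-,x^+,b^-)$ and $(z^+,b^-,y^+,a^-)$ be the faces at $z^+$.
Here $x\ne y$, since otherwise $Q(D)$ would be a $4$-cycle. So $D-z$ is
quadrangular, and its cover has the face $(x^+,a^-,y^+,b^-)$. For
$W\in\cR(D-z)$ this face corresponds to an edge $e(W)$ of $\cB(W)$. By Lemma
3.1 b), $W\cup\{z\}$ has scheme $D$ iff $z$ is an interior point of $e(W)$.
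The edge $e(W)$ is the arc of $S(a)\cap S(b)$ from $x$ to $y$ which has $F_a$
on the side prescribed by the scheme, so it depends smoothly on $W$.
Parametrizing it proportionally to arc length gives
$\cR(D)\cong\cR(D-z)\times(0,1)$. \eop

\section{Strands and pseudolines}

Draw a quadrangular scheme $D$ with $n$ vertices in the projective plane. It
has $n-1$ faces. In each face join the midpoints of opposite sides by two
crossing arcs. These arcs link up to closed curves, the \emph{strands} of
$D$. Their union is connected and has $n-1$ crossings. Its regions correspond
to the vertices of $D$, a $d$-valent vertex giving a $d$-gon. A flip moves
one side of a triangular region across the opposite crossing.

\textbf{Definition 5.1:} The scheme $D$ is an \emph{arrangement} if its
strands form a simple arrangement of pseudolines: they are simple and
non-contractible, and any two cross exactly once.

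Let $D$ be an arrangement with $k$ strands. Then
\begin{equation}\label{count}
n-1=\binom k2 .
\end{equation}
A closed walk in $D$ crosses all strands an even number of times if it is
contractible, and all of them an odd number of times otherwise. As $D$ has an
odd cycle, $k$ is odd. All valences are $\ge3$. A flip preserves the number
of crossings of each strand with itself and with each other strand, as well
as the homotopy classes of the strands. So flips take arrangements to
arrangements and non-arrangements to non-arrangements.

We use two known theorems. Both concern closed curves with finitely many
intersections, all of which are transversal double points.
\begin{enumerate}
\item[(D)] (de Graaf and Schrijver \cite{GS}.) Any such system of curves on a
triangulable surface can be made minimally crossing by isotopies, removals of
monogonal or digonal regions, and moves across triangular regions. Here
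\emph{minimally crossing} means that each curve, and each pair of curves, has
the least number of crossings possible in their free homotopy classes.
\item[(E)] (Ringel \cite{Ri}; see \cite[\S~6.4]{OM}.) Any two simple
arrangements of $k$ pseudolines in the projective plane are related by moves
across triangular regions and a homeomorphism.
\end{enumerate}

\textbf{Lemma 5.1:} \emph{If a quadrangular scheme is not an arrangement,
then some sequence of flips, possibly empty, leads to a scheme with a
$2$-valent vertex.}

\textbf{Proof:} Suppose not, and apply (D) to the strands. As long as all
valences are $\ge3$ there is no monogon or digon to remove, and a move across
a triangle is a flip. So flips alone lead to a minimally crossing system. In
such a system in the projective plane all curves are simple, a contractible
curve meets no other curve, and two non-contractible curves cross once. Our
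system is connected and has crossings, so it is an arrangement. Then the
original scheme was an arrangement too, a contradiction. \eop

\textbf{Lemma 5.2 (the octagon):} \emph{An arrangement with $k\ge5$ strands
can be changed by flips into an arrangement $D$ with the following
properties.}
\begin{enumerate}
\item[a)] \emph{There are ten distinct vertices
$x,y,b_1,\dots,b_4,w_1,\dots,w_4$ such that $x$ has the neighbors
$b_1,b_2,b_3$, the vertex $y$ has the neighbors $b_3,b_4,b_1$, and the five
faces at $x$ and $y$ fill an octagon $b_1w_1b_2w_2b_3w_3b_4w_4$.}
\item[b)] \emph{Let $D'$ and $D''$ be the quadrangular schemes obtained by
turning the filling of the octagon one step in either direction (Figure 1).
Then neither $D'$ nor $D''$ is an arrangement.}
\end{enumerate}

\begin{center}
\begin{tikzpicture}[scale=1.25]
\foreach \sh/\rot/\nm in {0/0/D, 3.4/-45/D', 6.8/45/D''}{
\begin{scope}[xshift=\sh cm]
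\draw (90:1)--(45:1)--(0:1)--(-45:1)--(-90:1)--(-135:1)--(180:1)--(135:1)--cycle;
\foreach \ang/\lab in {90/b_1,45/w_1,0/b_2,-45/w_2,-90/b_3,-135/w_3,180/b_4,135/w_4}{
\fill (\ang:1) circle (1.2pt);
\node at (\ang:1.27) {$\lab$};}
\begin{scope}[rotate=\rot]
\draw (90:1)--(0:0.4)--(-90:1)--(180:0.4)--cycle;
\draw (0:0.4)--(0:1);
\draw (180:0.4)--(180:1);
\fill (0:0.4) circle (1.2pt);
\fill (180:0.4) circle (1.2pt);
\end{scope}
\node at (0,-1.75) {$\nm$};
\end{scope}}
\node at (0.55,0.18) {$x$};
\node at (-0.55,0.18) {$y$};
\end{tikzpicture}

-- Figure 1 --
\end{center}

\textbf{Proof:} a) By (E) we may pass to the arrangement of Example 1.2. Let
$L_1,\dots,L_4$ be the lines through four consecutive sides of the regular
$k$-gon. Since $k\ge5$, there is a triangular region $x$ outside the second
side, bounded by $L_1,L_2,L_3$. Similarly there is a triangular region $y$
outside the third side, bounded by $L_2,L_3,L_4$. The two are opposite at the
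crossing of $L_2$ and $L_3$. This gives the left picture in Figure 1, with
$b_1$ the $k$-gon itself.

Walk from $b_1$ to the other vertices within this picture. The lines crossed
an odd number of times have the following indices.
\[
\begin{array}{c|c|c|c|c|c|c|c|c|c}
b_1&w_1&b_2&w_2&b_3&w_3&b_4&w_4&x&y\\ \hline
\emptyset&1&1,2&1,2,3&2,3&2,3,4&3,4&4&2&3
\end{array}
\]
These ten sets are distinct. If two of the vertices coincided, some closed
walk would cross one of $L_1,\dots,L_4$ an odd number of times and miss a
fifth line. This is impossible.

b) The eight boundary vertices are distinct, so both turned fillings give
simple graphs, and hence quadrangular schemes. Number the sides of the
octagon $1,\dots,8$, beginning with $b_1w_1$ and $w_1b_2$. Inside the octagon
the strands pair the sides as follows:
\[
D:\ 14,\,26,\,37,\,58;\qquad
D':\ 25,\,37,\,48,\,16;\qquad
D'':\ 38,\,15,\,26,\,47.
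\]
In $D$ the four pairs belong to the four different closed curves
$L_1,\dots,L_4$. So outside the octagon the strands pair the sides as
$14,26,37,58$, in all three schemes. In $D'$ these pieces form just two
closed curves, through the sides $(3,7)$ and $(1,4,8,5,2,6)$. In $D''$ they
also form two, through $(2,6)$ and $(1,4,7,3,8,5)$. Thus $D'$ and $D''$ have
$k-2$ strands, but as many vertices as $D$. By (\ref{count}) they are not
arrangements. \eop

\section{The realization space of an extremal type}

We need the hyperplane unknotting theorem of Cantrell \cite{Ca} and Stallings
\cite{St}, in its smooth version; see \cite[\S~6]{CKS}.
\begin{enumerate}
\item[(F)] Let $N\ge4$, and let $\Sigma\cong\bR^{N-1}$ be a smooth
submanifold of $\bR^N$ that is closed as a subset. Then a diffeomorphism of
$\bR^N$ carries $\Sigma$ onto a hyperplane.
\end{enumerate}
The following consequence is standard.

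\textbf{Lemma 6.1:} \emph{Let $M$ be a smooth manifold of dimension $N\ge4$,
and let $\Sigma\cong\bR^{N-1}$ be a submanifold that is closed as a subset.
Suppose that $M\setminus\Sigma$ is the disjoint union of open sets $M_1,M_2$,
and that each $M_i\cup\Sigma$ is a manifold with boundary $\Sigma$. Then
$M\cong\bR^N$ iff $M_1\cong M_2\cong\bR^N$.}

\textbf{Proof:} If $M\cong\bR^N$, then by (F) the non-empty sets $M_1,M_2$
are the two sides of a hyperplane.

Conversely, let $M_i\cong\bR^N$. Choose a collar $\Sigma\times[0,2]$ of the
boundary of $M_i\cup\Sigma$, thin enough to be a closed subset. Apply (F) to
$\Sigma\times\{1\}\subset M_i$. It shows that
$(M_i\cup\Sigma)\setminus(\Sigma\times[0,1))$ is diffeomorphic to a closed
half-space. This manifold is also diffeomorphic to $M_i\cup\Sigma$. So $M$
consists of two copies of $\Sigma\times[0,\infty)$ glued along $\Sigma$, and
$M\cong\Sigma\times\bR$. \eop

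\textbf{Theorem 6.1 (cell theorem):} \emph{For every quadrangular scheme $D$
with $n$ vertices, $\cR(D)\cong\bR^{n-4}$.}

\textbf{Proof:} We use induction on $n$. If $n=4$, the graph is $K_4$ and its
cover is the graph of the cube, which has just two embeddings in the oriented
sphere. These are the schemes of the two mirror-image labelled regular
tetrahedra. Each realization space is a point.

Let $n\ge5$ and put $N=n-4$. We first treat all schemes with $n$ vertices
that are not arrangements.

\textbf{Case I:} \emph{$D$ is not an arrangement.} By Lemma 5.1, flips lead
to a scheme $D^*$ with a $2$-valent vertex $z$. By Lemma 4.1 and the
induction hypothesis,
\[
\cR(D)\cong\cR(D^*)\cong\cR(D^*-z)\times\bR\cong\bR^N.
\]

\textbf{Case II:} \emph{$D$ is an arrangement.} It has $k\ge5$ strands, so
$N\ge7$ by (\ref{count}). By Lemma 4.1 a) we may assume that $D$ is as in
Lemma 5.2. Then $H=D-x-y$ is a spherical scheme. Its cover has two octagonal
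faces,
\[
f=b_1^-w_1^+b_2^-w_2^+b_3^-w_3^+b_4^-w_4^+,\qquad
\bar f=b_1^+w_1^-b_2^+w_2^-b_3^+w_3^-b_4^+w_4^-,
\]
and all its other faces are quadrilaterals. The manifold $M=\cR(H)$ has
dimension $3(n-2)-6-(2n-8)=N$. We decompose it in two ways.

First apply Proposition 4.1 to $\bar f$, with $a_j=w_j$. It divides $M$ into
two open sets $M'_{\{3\}}$, $M'_{\{4\}}$ and a wall $M'_{\{3,4\}}$. Near the
wall these are given by $t_3<t_4$, $t_3>t_4$ and $t_3=t_4$, where
$d(t_3-t_4)\ne0$. The wall is the realization space of the scheme obtained by
inserting one vertex at $w_1,\dots,w_4$. That scheme is quadrangular and has
$n-1$ vertices, so
\[
M'_{\{3,4\}}\cong\bR^{N-1}.
\]
The side $M'_{\{3\}}$ is the realization space of $H$ with a vertex inserted
at $w_1,w_2,w_3$. Of the octagon there remains a hexagon, and inserting a
vertex at its negative corners $w_3,w_4,w_1$ gives $D'$. By Corollary 4.1,
$M'_{\{3\}}\cong\cR(D')$. In the same way $M'_{\{4\}}\cong\cR(D'')$. The
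schemes $D'$ and $D''$ have $n$ vertices and are not arrangements. By Case I
both sides are diffeomorphic to $\bR^N$. Lemma 6.1 now gives
\[
M\cong\bR^N.
\]

Next apply Proposition 4.1 to $f$, with $a_j=b_j$. We get a second
decomposition of the same manifold, into $M_{\{3\}}$, $M_{\{4\}}$ and a wall
$M_{\{3,4\}}$. Again the wall is the realization space of a quadrangular
scheme with $n-1$ vertices, so it is diffeomorphic to $\bR^{N-1}$. The other
direction of Lemma 6.1 gives $M_{\{3\}}\cong\bR^N$. But $H_{\{3\}}=D-y$, so
by Corollary 4.1
\[
\cR(D)\cong\cR(D-y)\cong M_{\{3\}}\cong\bR^N.
\]
This completes the induction. \eop

To translate the theorem into the language of face complexes we need one more
fact. The automorphism group of a map on the sphere acts on the sphere as a
finite subgroup of $O(3)$, up to conjugacy. (Make the triangles of the
barycentric subdivision equilateral and uniformize.) The only fixed-point
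free involution in $O(3)$ is $-I$. Hence, for a quadrangular scheme $D$:
\begin{enumerate}
\item[(G)] $\alpha$ is the only involutory automorphism of the map $Q(D)$
that preserves no vertex, edge or face. In particular, it commutes with all
automorphisms.\footnote{This is the uniqueness of the strong self-duality,
proved in \cite{D1}.}
\end{enumerate}

\textbf{Corollary 6.1 (isotopy theorem):} \emph{Let $V,V'\subset\bR^3$ be
extremal $n$-point sets. The following three statements are equivalent:}
\begin{enumerate}
\item[(i)] \emph{the face complexes of $\cB(V)$ and $\cB(V')$ are
isomorphic;}
\item[(ii)] \emph{with a suitable labelling, $V'$ or its mirror image has the
same scheme as $V$;}
\item[(iii)] \emph{$V$ can be moved continuously, through extremal $n$-point
sets, to $V'$ or to its mirror image.}
\end{enumerate}
\emph{The space of all labelled extremal $n$-point sets modulo rigid motions
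has one component for each quadrangular scheme on the $n$ labels, and every
component is diffeomorphic to $\bR^{n-4}$.}

\textbf{Proof:} By (A) the face complexes are regular cell complexes. Their
isomorphisms therefore correspond to the isomorphisms of maps
$\Rad(V)\to\Rad(V')$ that preserve the signs of the vertices. By (G) such an
isomorphism commutes with $\alpha$. So it comes from an isomorphism of the
diameter graphs which preserves all cyclic orders or reverses all of them.
This gives (i) $\Rightarrow$ (ii), and the converse follows from Lemma 3.1 a).

A small perturbation creates no new diameter. As the number of diameters is
fixed, the diameter graph is locally constant on the space of labelled
extremal sets, and hence so is the scheme. The remaining assertions now
follow from Lemma 3.1 a), Theorem 6.1 and the connectedness of the group of
rigid motions. \eop

\section{Realizations with full symmetry}

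\textbf{Theorem 7.1:} \emph{Every quadrangular scheme is the scheme of an
extremal set $V$ such that each automorphism of the face complex of $\cB(V)$
is induced by an isometry of $\bR^3$.}

We look for a fixed point in the realization space.\footnote{The connection
between contractibility of a realization space and realizability of
symmetries is used, in the opposite direction, by Holleben and Yang
\cite{HY}.} A finite group acting on a Euclidean space need not have one, so
we must first see which groups occur.

\textbf{Proof:} Let $D$ be the scheme. The automorphism group $\Gamma$ of the
face complex is the group of automorphisms of the map $Q(D)$ that preserve
the signs of the vertices.

\textbf{Claim 1:} \emph{There is a normal series
$P\trianglelefteq\Gamma_1\trianglelefteq\Gamma$ in which $P$ is a $2$-group,
$\Gamma_1/P$ is cyclic, and $\Gamma/\Gamma_1$ has order at most $2$.}

\textbf{Proof:} Regard $\Gamma$ as a subgroup of $O(3)$. It does not contain
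$\alpha=-I$, so $\gamma\mapsto(\det\gamma)\gamma$ embeds it in $SO(3)$. Thus
$\Gamma$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$.

Suppose that $\Gamma=A_5$. Having no subgroup of index $2$, it consists of
rotations. All faces of $Q(D)$ are quadrilaterals, so the poles of a rotation
of order $5$ are vertices. Being antipodal, they have opposite signs. But the
icosahedral group contains a half-turn that interchanges these poles, a
contradiction.

In the cyclic and dihedral cases take $P$ trivial and $\Gamma_1$ cyclic. For
$A_4$ and $S_4$ take $\Gamma_1=A_4$ and let $P$ be the Klein four-group. This
proves Claim 1.

By (G), each $\gamma\in\Gamma$ permutes the vertices of $D$, and preserves
all cyclic orders or reverses all of them. Let $\gamma$ act on $\cR(D)$ by
relabelling the points, followed in the second case by a reflection. This is
a smooth action. At a fixed point every one of these permutations is induced
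by an isometry. An automorphism of $Q(D)$ is determined by its effect on the
vertices, so it suffices to find a fixed point.

\textbf{Claim 2:} \emph{$\cR(D)$ contains a $\Gamma$-invariant, compact,
contractible smooth submanifold $K$, possibly with boundary.}

\textbf{Proof:} Consider the smooth invariant function
\[
h=\sum\frac{1}{\|v-w\|^2\,(1-\|v-w\|^2)},
\]
where the sum is over the non-adjacent pairs of distinct vertices. A limit of
configurations with $h\le c$ has the same diameter graph, and hence the same
scheme. So $h$ is proper. Being semialgebraic, it has finitely many critical
values \cite{BCR}. For large $c$ the set $K=\{h\le c\}$ is therefore a
compact submanifold and a deformation retract of $\cR(D)$. It is contractible
by Theorem 6.1. This proves Claim 2.

We finish with a classical argument, cf.\ \cite{Br,Ol}. Triangulate $K$
equivariantly \cite{Il}. By Smith's theorem the fixed set $K^P$ is acyclic
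modulo $2$, and hence, being a finite complex, acyclic over $\mathbb Q$. The
Euler characteristic $\chi(K^{\Gamma_1})$ equals the Lefschetz number of a
generator of $\Gamma_1/P$ acting on $K^P$, which is $1$. Finally,
$\chi(K^\Gamma)\equiv\chi(K^{\Gamma_1})\pmod 2$. So $K^\Gamma\neq\emptyset$.
\eop

\section{Configurations that are not extremal}

\textbf{Theorem 8.1:} \emph{For every spherical scheme $H$ with $n$ vertices
and $m$ edges, $\cR(H)$ is a non-empty contractible manifold of dimension
$3n-6-m$.}

\textbf{Proof:} We use induction on $\delta=2n-2-m$. The case $\delta=0$ is
Theorem 6.1. If $\delta>0$, some face $f$ of $Q(H)$ has length $2r\ge6$.

\textbf{Claim:} \emph{The positive corner in Proposition 4.1 can be chosen so
that, for some $j_0\ge3$, the vertex $a_{j_0}^-$ occurs only once in the
boundary walk of $f$.}

\textbf{Proof:} This is clear if the walk is a cycle. Otherwise a repeated
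vertex cuts it into two closed subwalks. In each of these take a shortest
closed subwalk. It is a cycle of length at least $4$, because the walk never
backtracks. The vertices of such a cycle, other than its base point, occur
nowhere else in the walk, since two repeated vertices cannot alternate along
the boundary of a face on the sphere. Choose the positive corner in the first
cycle and $a_{j_0}^-$ in the second, both different from the base points.
This proves the claim.

Consequently $\{j_0\}$ is admissible, and $S\cup\{j_0\}$ is admissible
whenever $S$ is. For $3\le j\le r$ let $Z_j$ be the union of all $M_T$ with
$j\in T$. These sets cover $M=\cR(H)$, and they are closed by Proposition
4.1 b). For non-empty $S$ put $Z_S=\bigcap_{j\in S}Z_j$. This set is empty
unless $S$ is admissible.

Let $S$ be admissible. Near a point of $M_T$, $T\supseteq S$, the set $Z_S$
is given by
\[
t_j=t_i\quad(j\in S),\qquad t_j\ge t_i\quad(j\in T\setminus S),
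\]
where $i\in S$ is fixed. So $Z_S$ is a topological manifold with boundary,
whose interior is $M_S\cong\cR(H_S)$. The scheme $H_S$ has $\delta-\#S$ in
place of $\delta$. By induction $M_S$ is non-empty and contractible. Hence
$Z_S$ is contractible too, and so it is an absolute retract.

Thus all non-empty intersections of the closed sets $Z_j$ are absolute
retracts, and each of them meets $Z_{j_0}\neq\emptyset$. A finite family with
these properties has an absolute retract as its union. Indeed, the union of
two closed absolute retracts meeting in an absolute retract is again one
\cite[Ch.~IV]{Bo}. Now use induction on the size of the family: remove a
non-empty member $Z_j\ne Z_{j_0}$, and apply the hypothesis both to the
remaining sets and to their intersections with $Z_j$. Therefore $M$ is
non-empty and contractible. \eop

Together with Lemma 3.1 a) this gives

\textbf{Corollary 8.1:} \emph{Let $G$ be a connected non-bipartite simple
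graph with all valences $\ge2$. Consider the labelled sets of diameter $1$ in
$\bR^3$ with diameter graph $G$, modulo rigid motions. The components of this
space correspond bijectively to the spherical schemes on $G$, and each
component is contractible.}

The diffeomorphism in Theorem 6.1 is not explicit when pseudoline
arrangements intervene, and we have said nothing about limits in which points
collide. This leaves two questions.

\textbf{Question 8.1:} Is there a natural system of $n-4$ coordinates, for
instance in terms of the edge lengths of $\cB(V)$, that maps $\cR(D)$ onto a
convex set?

\textbf{Question 8.2:} Let $D$ be quadrangular. Is the closure of $\cR(D)$,
in the space of all labelled $n$-tuples modulo rigid motions, a closed ball?

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{AZ} M. Aigner, G. M. Ziegler: \emph{Proofs from THE BOOK}, Springer;
chapter ``Cauchy's rigidity theorem''.

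\bibitem{ALN} S. M. Almohammad, Z. L\'angi, M. Nasz\'odi: An analogue of a
theorem of Steinitz for ball polyhedra in $\bR^3$, arXiv:2011.10105.

\bibitem{OM} A. Bj\"orner, M. Las Vergnas, B. Sturmfels, N. White, G. M.
Ziegler: \emph{Oriented Matroids}, 2nd ed., Cambridge Univ. Press, 1999.

\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy: \emph{Real Algebraic
Geometry}, Springer, 1998.

\bibitem{Bo} K. Borsuk: \emph{Theory of Retracts}, PWN, Warsaw, 1967.

\bibitem{Br} G. E. Bredon: \emph{Introduction to Compact Transformation
Groups}, Academic Press, 1972.

\bibitem{CKS} J. S. Calcut, H. C. King, L. C. Siebenmann: Connected sum at
infinity and Cantrell--Stallings hyperplane unknotting, \emph{Rocky Mountain
J. Math.} 42 (2012); arXiv:1010.2707.

\bibitem{Ca} J. C. Cantrell: Separation of the $n$-sphere by an
$(n-1)$-sphere, \emph{Trans. Amer. Math. Soc.} 108 (1963), 185--194.

\bibitem{D1} G. Dam\'asdi: Geometric realizations with strong self-duality,
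Part I: Non-bipartite quadrangulations of the projective plane and strongly
involutive self-dual graphs, arXiv:2610.06300.

\bibitem{D2} G. Dam\'asdi: Geometric realizations with strong self-duality,
Part II: Diameter graphs, Reuleaux polyhedra, and thrackles,
arXiv:2610.06340.

\bibitem{GS} M. de Graaf, A. Schrijver: Making curves minimally crossing by
Reidemeister moves, \emph{J. Combin. Theory Ser. B} 70 (1997), 134--156.

\bibitem{Gr} B. Gr\"unbaum: A proof of V\'azsonyi's conjecture, \emph{Bull.
Res. Council Israel Sect. A} 6 (1956), 77--78.

\bibitem{He} A. Heppes: Beweis einer Vermutung von A. V\'azsonyi, \emph{Acta
Math. Acad. Sci. Hungar.} 7 (1956), 463--466.

\bibitem{HY} T. Holleben, Y. Yang: Polytopal Bier spheres and nonrealizable
central symmetries, arXiv:2608.07233.

\bibitem{Il} S. Illman: Smooth equivariant triangulations of $G$-manifolds
for $G$ a finite group, \emph{Math. Ann.} 233 (1978), 199--220.

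\bibitem{KMP} Y. S. Kupitz, H. Martini, M. A. Perles: Ball polytopes and the
V\'azsonyi problem, \emph{Acta Math. Hungar.} 126 (2010), 99--163;
arXiv:0905.1528.

\bibitem{Ma} P. Mani: Automorphismen von polyedrischen Graphen, \emph{Math.
Ann.} 192 (1971), 279--303.

\bibitem{MPRR} L. Montejano, E. Pauli, M. Raggi, E. Rold\'an-Pensado: The
graphs behind Reuleaux polyhedra, \emph{Discrete Comput. Geom.} 64 (2020);
arXiv:1904.12761.

\bibitem{Ol} R. Oliver: Fixed-point sets of group actions on finite acyclic
complexes, \emph{Comment. Math. Helv.} 50 (1975), 155--177.

\bibitem{RG} J. Richter-Gebert: \emph{Realization Spaces of Polytopes},
Lecture Notes in Math. 1643, Springer, 1996.

\bibitem{Ri} G. Ringel: Teilungen der Ebene durch Geraden oder topologische
Geraden, \emph{Math. Z.} 64 (1956), 79--102.

\bibitem{St} J. R. Stallings: On infinite processes leading to
differentiability in the complement of a point, in: \emph{Differential and
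Combinatorial Topology}, Princeton Univ. Press, 1965, 245--254.

\bibitem{SR} E. Steinitz, H. Rademacher: \emph{Vorlesungen \"uber die Theorie
der Polyeder}, Springer, 1934.

\bibitem{Str} S. Straszewicz: Sur un probl\`eme g\'eom\'etrique de P.
Erd\H{o}s, \emph{Bull. Acad. Polon. Sci. Cl. III} 5 (1957), 39--40.

\bibitem{Sw} K. J. Swanepoel: A new proof of V\'azsonyi's conjecture,
\emph{J. Combin. Theory Ser. A} 115 (2008), 888--892.

\end{thebibliography}

\end{document}
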